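\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,a4wide}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\osc}{\mathrm{osc}}
\newcommand{\Spec}{\mathrm{Spec}}
\newcommand{\cl}{\mathrm{cl}_2}
\newcommand{\gr}{\mathrm{gr}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title[Loops of contactomorphisms and closed Reeb orbits]{Loops of contactomorphisms and a sharp threshold\\ for closed Reeb orbits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On every closed contact manifold, a positive loop of contactomorphisms of small oscillation forces at least two closed Reeb orbits in a prescribed homotopy class and range of periods. The threshold for the oscillation is the minimal period of a contractible Reeb orbit of any smaller contact form. It involves neither a conformal factor nor a filling, and it is stable under $C^0$-perturbation of the form. This strengthens a theorem of Albers, Fuchs and Merry. The result extends to arbitrary loops, and for these we show that the threshold is sharp in every dimension at least five.
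\end{abstract}

\maketitle

\section{Introduction}

Eliashberg and Polterovich \cite{EP} singled out positive loops of contactomorphisms as the obstruction to a natural partial order in contact geometry. Albers, Fuchs and Merry \cite{AFM15,AFM17} showed that such loops force closed Reeb orbits. If the loop has small oscillation, they also located the homotopy class and the period of an orbit. In this article we weaken their smallness assumption to a sharp one and obtain several orbits instead of one.

Throughout, $(\Sigma,\xi)$ is a closed connected cooriented contact manifold of dimension $2n-1\ge3$, and homology has coefficients in $\Z_2$. A contact form $\alpha$ has Reeb vector field $R_\alpha$ and Reeb flow $\theta^\alpha_t$. A \emph{closed Reeb orbit of period} $\eta\in\R$ is a map $\gamma:\R/\Z\to\Sigma$ with $\dot\gamma=\eta R_\alpha(\gamma)$, taken up to rotation. For a free homotopy class $\nu$, let $\wp(\alpha,\nu)\in(0,\infty]$ be the least positive period of an orbit in $\nu$. The trivial class is $\nu_0$.

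Paths $\varphi=\{\varphi_t\}_{t\in[0,1]}$ of contactomorphisms start at the identity. The contact Hamiltonian $h=h^\alpha$ and the conformal factor $\rho_t$ are given by $h_t\circ\varphi_t=\alpha(\partial_t\varphi_t)$ and $\varphi_t^*\alpha=\rho_t\alpha$. The path is \emph{positive} if $h>0$ and \emph{non-negative} if $h\ge0$. We write
\[
\|h\|_+=\int_0^1\max_\Sigma h_t\,dt,\qquad \|h\|_-=\int_0^1\min_\Sigma h_t\,dt,\qquad \|h\|_\osc=\|h\|_+-\|h\|_-,
\]
and call $W(\varphi)=[\|h\|_-,\|h\|_+]$ the \emph{window} of $\varphi$. If $\varphi$ is a loop, its trajectories represent a central element $\nu_\varphi$ of $\pi_1(\Sigma)$.

The main theorem of \cite{AFM17} says that a loop with
\begin{equation}\label{eq:AFM}
0<\|h\|_\osc<\big(\min\nolimits_{t,x}\rho_t(x)\big)\cdot\wp(\alpha,\nu_0)
\end{equation}
forces a closed Reeb orbit in $\nu_\varphi$ with period in $(\|h\|_-,\|h\|_+]$. The first factor is at most $1$, and it is removed in \cite{AFM17} when $\Sigma$ is Liouville fillable. The second factor is fragile: Kerman \cite{Ker} showed that a $C^0$-small change of $\alpha$ can make it arbitrarily small. We replace the right-hand side of \eqref{eq:AFM} by
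\begin{equation}
\wp^*(\alpha):=\sup\big\{\wp(f\alpha,\nu_0)\mid f:\Sigma\to(0,1]\text{ smooth}\big\}.
\end{equation}
Directly from the definition,
\begin{equation}\label{eq:robust}
\wp^*(\alpha)\ge\wp(\alpha,\nu_0),\qquad \min f\cdot\wp^*(\alpha)\le\wp^*(f\alpha)\le\max f\cdot\wp^*(\alpha)\quad\text{for all }f>0.
\end{equation}
Hence $\wp^*(\alpha)/\wp(\alpha,\nu_0)$ is unbounded on every $C^0$-open set of contact forms.

Let $\cl(\Sigma)$ be the largest number of cohomology classes of degree at least two whose product is non-zero. Thus $\cl(\Sigma)\ge1$, and for instance $\cl(\R P^{2n-1})=n-1$.

\begin{thm}\label{thm:main}
Let $\varphi$ be a loop of contactomorphisms with
\[
0<\|h\|_\osc<\wp^*(\alpha),
\]
and let $\mathcal O$ be the set of closed Reeb orbits of $\alpha$ in the class $\nu_\varphi$ with period in $W(\varphi)$.
\begin{enumerate}
\item Either $\mathcal O$ contains two orbits of different periods, or there is $\eta$ in the interior of $W(\varphi)$ such that the orbits of period $\eta$ in $\mathcal O$ cover $\Sigma$. In particular, one period lies in $(\|h\|_-,\|h\|_+]$ and one lies in $[\|h\|_-,\|h\|_+)$.
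\item If $\mathcal O$ is finite, its orbits have at least $\cl(\Sigma)+1$ different periods. If they are also non-degenerate, there are at least $\frac12\dim H_*(\Sigma)$ orbits.
\end{enumerate}
In the borderline case $\|h\|_\osc=\wp^*(\alpha)$, the set $\mathcal O$ is still non-empty.
\end{thm}

\begin{rem}\label{rem:distinct}
Constant orbits belong to $\mathcal O$ only if $\nu_\varphi=\nu_0$ and $0\in W(\varphi)$, hence never for a positive loop. If two non-constant orbits in $\mathcal O$ have the same image, the difference of their periods is the period of a contractible orbit with that image. So the orbits in $\mathcal O$ are geometrically distinct if $\|h\|_\osc<\wp(\alpha,\nu_0)$, or if $\nu_\varphi$ has infinite order.
\end{rem}

The threshold cannot be replaced by $(1+\varepsilon)\wp^*(\alpha)$, nor even by $(1+\varepsilon)\wp(\alpha,\nu_0)$.

\begin{thm}\label{thm:sharp}
Let $n\ge3$ and $\varepsilon,D>0$. The standard Stein fillable $S^1\times S^{2n-2}$ has a contact form $\alpha$ with $\wp(\alpha,\nu_0)=1$ and $\wp(\alpha,\nu)\ge D$ for all $\nu\ne\nu_0$, together with
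\begin{enumerate}
\item a contact circle action $\varphi$ with $\nu_\varphi\ne\nu_0$ and $-\varepsilon\le h\le1+\varepsilon$;
\item a positive loop $\varphi$ with $\nu_\varphi\neq\nu_0$ and $h\le2+\varepsilon$.
\end{enumerate}
\end{thm}

If one restricts to positive loops, the best constant therefore lies between $1$ and $2$. We do not determine it, and we do not decide sharpness in dimension three.

\begin{rem}[Earlier work]
We deduce Theorem \ref{thm:main} from Theorem \ref{thm:paths}, which concerns translated points of paths in the sense of Sandon \cite{San}. Shelukhin \cite{She} proved that on a Liouville fillable manifold these exist when the oscillation is below the minimal Reeb period, and he conjectured this in general. Cup-length bounds in the fillable setting go back to Albers and Momin \cite{AM}.

The closest general result is in Oh's preprint \cite{Oh}. It asserts Shelukhin's conjecture on all closed contact manifolds, with no conformal factor and with the Betti number bound in the non-degenerate case. Its threshold is the minimal Reeb period of $\alpha$ itself. Theorem \ref{thm:paths} raises this to $\wp^*(\alpha)$, gives a cup-length bound, and controls the time-shift and the homotopy class. This control is essential for loops, since every point is a translated point of the identity. Our proof does not use \cite{Oh}.

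Cant and Hedicke \cite{CH} proved that Shelukhin's threshold is sharp for paths. Their examples have no translated points, so they are not loops. Theorem \ref{thm:sharp} is in the spirit of the shortening results of Hedicke and Shelukhin \cite{HS}.
\end{rem}

\begin{rem}[Scheme of the proof]
As in \cite{San,Oh}, we view a contactomorphism as a Legendrian in the contact product. Cant \cite{Can} showed that the usual contact form on this open manifold can fail to be rigid. We use a different form, and we modify the Legendrian isotopy away from the diagonal so that its oscillation remains small. Lagrangian Floer homology of the trace of this isotopy, as in the theory of Lagrangian cobordisms \cite{CDGG}, yields a submodule of $H_*(\Sigma)$. Like Givental's non-linear Maslov index \cite{Giv}, it can change only at a discriminant point.

The main issue is compactness in the concave end. Dimitroglou Rizell and Sullivan \cite{DRS} found, by a bifurcation analysis of the Chekanov--Eliashberg algebra, that actions along a Legendrian isotopy are governed by the oscillation alone. We prove an estimate of this kind directly for a single holomorphic strip (Lemma \ref{lem:area}). Neither SFT compactness nor virtual techniques are needed.
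\end{rem}

\subsection*{Hypertight contact manifolds}
Recall that $\xi$ is \emph{hypertight} if some contact form has $\wp(\,\cdot\,,\nu_0)=\infty$. By \eqref{eq:robust}, $\wp^*$ is then infinite for every form, so Theorem \ref{thm:main} needs no upper bound on the oscillation. The existence of one orbit in the following class is due to Meiwes and Naef \cite{MN}.

\begin{cor}
Let $\varphi$ be a positive loop on a hypertight contact manifold. Every contact form has at least $\cl(\Sigma)+1\ge2$ geometrically distinct closed Reeb orbits in $\nu_\varphi$ with periods in $W(\varphi)$.
\end{cor}

\begin{proof}
A positive loop of zero oscillation is a reparametrised periodic Reeb flow, for which the claim is clear. Otherwise Theorem \ref{thm:main} applies. Using the iterates of $\varphi$ and a form without contractible orbits, we see that $\nu_\varphi$ has infinite order. Now use Remark \ref{rem:distinct}.
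\end{proof}

\subsection*{Periodic Reeb flows}
Suppose $\theta^{\alpha}_1=\id$. The loop $\theta^\alpha$ has Hamiltonian $f$ with respect to $f\alpha$. So Theorem \ref{thm:main}, \eqref{eq:robust} and Remark \ref{rem:distinct} give the following.

\begin{cor}
Suppose $\theta^\alpha_1=\id$ and $\max f/\min f<1+\wp(\alpha,\nu_0)$. Then $f\alpha$ has at least $\cl(\Sigma)+1$ closed Reeb orbits in $\nu_{\theta^\alpha}$ with periods in $[\min f,\max f]$. They are geometrically distinct unless $\wp(f\alpha,\nu_0)\le\max f-\min f$.
\end{cor}

For Zoll forms, Stalljohann \cite{Sta} recently obtained the alternative between two orbits and one short orbit when $\log f$ is $C^0$-small in terms of a bound on its derivative. For prequantisation bundles, larger counts under related pinching conditions are obtained in \cite{AGH,Ker}.

\subsection*{Minimal positive loops}
The next result extends the minimality theorem of \cite{AFM17} from hypertight and fillable manifolds to all closed contact manifolds. Periodicity of the Reeb flow becomes part of the conclusion.

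\begin{cor}\label{cor:minimal}
Every non-constant non-negative loop satisfies
\[
\min\{\wp^*(\alpha),\wp(\alpha,\nu_\varphi)\}\le\|h\|_+ .
\]
If $\varphi$ is positive and equality holds, then $\varphi$ is a reparametrisation of the Reeb flow.
\end{cor}

\begin{proof}
If $\|h\|_\osc=0$, then $\varphi$ is a reparametrised Reeb flow of period $\|h\|_+$. If $0<\|h\|_\osc<\wp^*(\alpha)$, use Theorem \ref{thm:main}(1). Otherwise $\wp^*(\alpha)\le\|h\|_+-\|h\|_-$. In the last two cases the asserted inequality is strict when $\|h\|_->0$.
\end{proof}

\subsection*{Contact systolic inequalities}
Let $\wp(\alpha)$ be the least positive period of any closed Reeb orbit. Since $h^{f\alpha}=fh^\alpha$, Corollary \ref{cor:minimal} gives an $L^\infty$-systolic inequality without the conformal factor and the ratio $\max f/\min f$ of the general inequality in \cite{AFM17}.

\begin{cor}
If $\varphi$ is a positive loop, then $\wp(f\alpha)\le\|h^\alpha\|_+\max f$ for every $f>0$. Equality forces $f\alpha$ to be Zoll, that is, all of its orbits are closed with the same minimal period.
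\end{cor}

\section{Preliminaries}\label{sec:prelim}

We set up the Floer theory, state the compactness theorem, and then prove Theorem \ref{thm:main} by way of a theorem on paths.

Let $\varphi$ be a path with $\|h\|_\osc<\wp^*(\alpha)$. Its contractible translated points of time-shift $\eta$ form the compact set
\[
K_\eta=\{x\in\Sigma\mid\varphi_1(x)=\theta^\alpha_\eta(x),\ \rho_1(x)=1,\ t\mapsto\theta^\alpha_{-\eta t}\varphi_t(x)\text{ is contractible}\}.
\]
The set $\Spec(\varphi)=\{\eta\mid K_\eta\ne\emptyset\}$ is closed. It is nowhere dense by Sard's theorem: time-shifts are lengths of Reeb chords between two Legendrian graphs, and hence are locally critical values of a smooth function.

\begin{defn}[The constants]
Choose a contact form $\beta\le\alpha$ with $\wp:=\wp(\beta,\nu_0)>\|h\|_\osc$. Choose smooth functions $b_-(t)<\min h_t$ and $b_+(t)>\max h_t$, and numbers $T>0$ and $0<\varepsilon<1/4$, such that
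\begin{equation}\label{eq:constants}
(1+4\varepsilon)\int_0^1(b_+-b_-)\,dt+14\varepsilon<T,\qquad (1+2\varepsilon)T+\varepsilon<\wp .
\end{equation}
\end{defn}

Let $(S\Sigma,\lambda)$ be the symplectisation, with $\lambda=r\beta=r^\alpha\alpha$. Our sign convention is $\iota_{X_H}d\lambda=-dH$. We denote a contactomorphism and its $\lambda$-preserving lift by the same letter.

\begin{defn}[The contact product]
Let $P=S\Sigma\times S\Sigma$ with $\lambda_P=\lambda_1-\lambda_2$, where subscripts refer to the factors. Let $Y$ be the quotient of $P$ by the Liouville flow. Fix a smooth concave non-decreasing function $\mu$ with $\mu(x)=x$ for $x\le1+\varepsilon$ and $\mu(x)=1+2\varepsilon$ for $x\ge1+3\varepsilon$. Put
\[
e^\tau=r_2\,\mu(r_1/r_2).
\]
Identifying $Y$ with $\{\tau=0\}$ gives a contact form $\alpha_Y$ with $(P,\lambda_P)=(\R\times Y,e^\tau\alpha_Y)$. Its Reeb flow $\vartheta$ preserves $r_1$ and $r_2$ and is generated by
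\begin{equation}\label{eq:reeb}
\big(\mu'(x)R_\beta,\ -(\mu(x)-x\mu'(x))R_\beta\big),\qquad x=r_1/r_2 .
\end{equation}
On $Y_1=\{r_1/r_2\le1+\varepsilon\}$ it equals $\theta^\beta\times\id$.

A contactomorphism $\psi$ has the Legendrian graph $\gr_\psi:\Sigma\to Y$, $x\mapsto[\psi(z),z]$, where $z$ is any point over $x$. We identify $\Sigma$ with $\Delta=\gr_\id(\Sigma)$, and we put $\Delta_d=\vartheta_d(\Delta)$ and $L_0=\R\times\Delta$.
\end{defn}

A path in $Y$ with both ends on $\Delta$ projects to two paths in $\Sigma$ with the same ends. We call it \emph{trivial} if these are homotopic with fixed ends. A path from $\Delta_d$ to $\Delta_{d'}$ is trivial if it becomes so after it is extended to $\Delta$ by the defining Reeb arcs. Note that a trivial Reeb trajectory of duration $F$ from $\Delta_d$ to $\Delta_{d'}$ gives a contractible closed orbit of $\beta$ of period $F+d-d'$.

For a smooth function $b$ with $b_-\le b\le b_+$, put $\psi_t=\theta^\alpha_{-\int_0^tb}\circ\varphi_t$.

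\begin{lem}\label{lem:legendrian}
There are Legendrian isotopies $i_t:\Sigma\to Y$ with $i_0=\gr_\id$ and the following properties. They depend smoothly on $b$ and lie in a compact set of embeddings independent of $b$.
\begin{enumerate}
\item The function $k_t=\alpha_Y(\partial_ti_t)$ takes values in $(1+4\varepsilon)\cdot[b_-(t)-b(t),\,b_+(t)-b(t)]$.
\item If one of $i_t(x)$ and $\gr_{\psi_t}(x)$ lies in $Y_1$, then they are equal, and the two paths leading there are homotopic with fixed ends. In this case $k_t(x)$ is the $\beta$-Hamiltonian of $\psi$ at $\psi_t(x)$.
\end{enumerate}
\end{lem}

\begin{proof}
The $\alpha$-Hamiltonian of $\psi$ takes values in $[b_--b,b_+-b]$, an interval containing $0$. The $\beta$-Hamiltonian $\tilde h_t$ is $\beta/\alpha\in(0,1]$ times as large, so it takes values in the same interval.

Choose a smooth $\chi:\R\to[0,1]$ with $\chi=0$ on $(-\infty,1+3\varepsilon]$ and $\chi=1$ on $[1+4\varepsilon,\infty)$. Let $G_t$ be the flow on $P$ of the homogeneous Hamiltonian $\chi(r_1/r_2)\,r_1\tilde h_t(x_1)$. It is complete, because $r_2$ is constant along it and $\dot r_1/r_1$ is bounded. It fixes $\{r_1/r_2\le1+3\varepsilon\}$ pointwise, and elsewhere $e^\tau=(1+2\varepsilon)r_2$. Hence $G_t$ preserves $\tau$ and descends to a map of $Y$ preserving $\alpha_Y$.

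Put $i_t=G_t^{-1}\circ\gr_{\psi_t}$. Then
\[
k_t=\Big(\big(1-\chi(r_1/r_2)\big)\frac{r_1/r_2}{\mu(r_1/r_2)}\,\tilde h_t(x_1)\Big)\circ\gr_{\psi_t}.
\]
The factor in front of $\tilde h_t$ lies in $[0,1+4\varepsilon]$ and equals $1$ on $Y_1$. The homotopy in (2) is $G_{st}^{-1}\gr_{\psi_t}(x)$, $s\in[0,1]$. Finally, all spatial derivatives of $\tilde h_t$ are bounded independently of $b$, which gives the compactness statement.
\end{proof}

Fix $C_0\ge2$ such that the interior of $Y_0=\{1/C_0\le r_1/r_2\le C_0\}$ contains the images of this compact set of embeddings.

\begin{defn}[The almost complex structure]\label{defn:J}
Let $J$ be a compatible cylindrical almost complex structure on $\R\times Y$. Thus $J$ is translation invariant, preserves $\ker\alpha_Y$, and maps $\partial_\tau$ to the Reeb field. We prescribe it outside $Y_0$.

On the end $r_1/r_2\le1/C_0$ we have $Y=\Sigma\times\{r_2\ge C_0\}$ and $\alpha_Y=\beta_1-\lambda_2$. There $\ker\alpha_Y$ splits symplectically as $\xi\oplus(TS\Sigma,-d\lambda)$. We take $J$ to be split, and equal on the second summand to minus a $\beta$-cylindrical structure. The projection to $S\Sigma$ is then anti-holomorphic. The other end is treated in the same way with the factors exchanged. As a result, $|\log(r_1/r_2)|$ is subharmonic along $J$-holomorphic curves outside $\R\times Y_0$.
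\end{defn}

\begin{defn}[Traces, cf.~\cite{EHK}]
Let $j_\tau:\Sigma\to Y$, $\tau\in\R$, be a Legendrian isotopy, and put $k(\tau,x)=\alpha_Y(\partial_\tau j_\tau(x))$. Its \emph{trace} is the immersion
\[
\iota(\tau,x)=\big(\tau,\vartheta_{k(\tau,x)}(j_\tau(x))\big).
\]
It satisfies $\iota^*\lambda_P=e^\tau(k\,d\tau+dk)=d(e^\tau k)$. It is an embedding if each $k(\tau,\cdot)$ oscillates by less than the length of the shortest Reeb chord of $j_\tau(\Sigma)$.
\end{defn}

Fix a smooth $\zeta:\R\to[-1,1]$ with $0\le\zeta'\le3$ which equals $-1$ on $(-\infty,0]$, equals $1$ on $[1,\infty)$, and is convex where it is negative. Then $\zeta+\zeta'$ has exactly one zero, and this zero is transverse. Put $y_0(\tau)=\varepsilon\zeta(\tau+N+1)$, where $N$ is the constant of Theorem \ref{thm:compact} below.

\begin{defn}[Admissible Lagrangians]
Let $L\subset\R\times\operatorname{int}Y_0$ be the image of a proper embedding $\iota:\R\times\Sigma\to P$, with $\lambda_P|_L=dg$. Let $o_L(c)$ be the length of the smallest interval containing $0$ and the values of $e^{-c}g$ on $L\cap\{\tau=c\}$. We call $L$ \emph{admissible} if
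\begin{enumerate}
\item in $\{\tau\le-N-1\}$ it is the trace of the constant isotopy $\Delta_{-\varepsilon}$, and $g=0$ there;
\item $g$ is constant for large $\tau$;
\item $\ell(L):=\int_\R o_L+3\sup o_L<T$.
\end{enumerate}
We call it \emph{standard} if, in addition, it is the trace of $\Delta_{y_0(\tau)}$ in $\{\tau\le0\}$.
\end{defn}

Let $\mathcal P$ be the component of the space of paths from $L_0$ to $L$ which contains the defining Reeb arcs from $\Delta$ to $\Delta_{-\varepsilon}$ in the concave end. If a path in $\mathcal P$ is prolonged along a line $\iota(\R\times\{x\})$ into the concave end, its projection to $Y$ is trivial.

A \emph{generator} is a point of $L_0\cap L$ whose constant path lies in $\mathcal P$. Its \emph{action} is the value of $g$. Since $4\varepsilon<\wp$, there are no generators in $\{\tau\le-N-1\}$. For the same reason, the generators of a standard $L$ in $\{\tau\le0\}$ are those at the zero of $y_0+y_0'$. They form a clean intersection $\Sigma_0\cong\Sigma$ in $\{\tau<-N\}$.

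A \emph{strip} is a $J$-holomorphic map $u:\R\times[0,1]\to P$ with finite energy and relatively compact image, such that $u(s,\cdot)\in\mathcal P$ for all $s$. As $s\to\pm\infty$, the paths $u(s,\cdot)$ have length tending to zero and accumulate on a connected set of generators of equal action. We call these sets the \emph{ends} of $u$, and say that $u$ runs from the end at $-\infty$ to the end at $+\infty$. Its energy is the drop in action.

\begin{thm}\label{thm:compact}
There is $N$, depending only on $(Y_0,\alpha_Y,J)$, $T$ and $\varepsilon$, such that the following holds for every admissible $L$.
\begin{enumerate}
\item Every strip lies in $[-2N-1,\infty)\times Y_0$.
\item If $g$ is constant on $L\cap\{c\le\tau\le c+1\}$, then every strip with both ends in $\{\tau<c\}$ lies in $\{\tau\le c\}$.
\item If $L$ is standard, no strip runs from generators outside $\Sigma_0$ to $\Sigma_0$.
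\end{enumerate}
\end{thm}

The proof is given in Section \ref{sec:compact}.

For $-\infty\le a<a'\le\infty$, call $(L,a,a')$ \emph{regular} if no generator has action $a$ or $a'$, and the generators of action below $a'$ form a compact set. By Theorem \ref{thm:compact}, the strips whose ends have action in $(a,a')$ then lie in a compact subset of a relatively compact open set $U$.

This is the setting of local Floer homology \cite{Fl1,Fl2,Poz}. One makes a small Hamiltonian perturbation of $L$ and a small generic $t$-dependent perturbation of $J$, and counts only generators and strips in $U$ within the action window. Perturbed strips in $\overline U$ stay away from $\partial U$. Indeed, exactness excludes bubbling, so otherwise they would converge to an unperturbed strip meeting $\partial U$. The same argument applies to the continuation equation of a small homotopy. In particular, Theorem \ref{thm:compact} is needed only for unperturbed strips.

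We obtain ungraded finite-dimensional spaces $HF^{(a,a')}(L)$, which depend only on the data near the strips involved. We abbreviate $HF^{a}=HF^{(-\infty,a)}$ and $HF=HF^\infty$. A class $w\in H^*(\Sigma)=H^*(L_0)$ acts by counting strips with $u(0,0)$ on a dual cycle \cite{Fl2,Fl3}. We use three standard properties.

\begin{enumerate}
\item[(F1)] The sequence $HF^a(L)\to HF^{a'}(L)\to HF^{(a,a')}(L)$ is exact, and its maps commute with the action of $H^*(\Sigma)$.
\item[(F2)] A path of regular triples whose strips lie in a common compact set induces an isomorphism, obtained by composing continuation maps for small steps.
\item[(F3)] Let $K$ be the set of generators of action $a_0$, and let $(L,a,a')$ be regular with $a<a_0<a'$ sufficiently close to $a_0$. A class which vanishes near $K$ acts by zero on $HF^{(a,a')}(L)$, since all strips involved stay near $K$. If the intersection along $K$ is clean, then $HF^{(a,a')}(L)\cong H_*(K)$ by \cite{Poz}.
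\end{enumerate}

\begin{lem}\label{lem:pi}
Let $L$ be standard and $(L,-\infty,a')$ regular, with $a'>g(\Sigma_0)$. There is a map
\[
\pi:HF^{a'}(L)\to H_*(\Sigma)
\]
which turns the action of $H^*(\Sigma)$ into the cap product. It is compatible with increasing $a'$, and with \textup{(F2)} for paths of standard Lagrangians. It factors through $HF^{(a,a')}(L)$ if $a<g(\Sigma_0)$. It is an isomorphism if $\Sigma_0$ contains all generators of action below $a'$.
\end{lem}

\begin{proof}
For small perturbations, no strip runs from the other generators to those near $\Sigma_0$. Otherwise one piece of a limiting broken strip would contradict Theorem \ref{thm:compact}(3). So the generators near $\Sigma_0$ span a quotient complex.

Strips between these generators have small energy and stay near $\Sigma_0$. There $L$ is the graph in $T^*L_0$ of the differential of a function of $\tau$ with one non-degenerate critical point. The quotient complex thus computes the local Morse homology of this function, which is $H_*(\Sigma)$ with the cap product \cite{Fl1,Fl3}. Let $\pi$ be induced by the projection.

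By the same limiting argument, continuation maps for small steps descend to the quotients. They induce the identity there, because the data near $\Sigma_0$ are fixed. The other claims hold at chain level.
\end{proof}

\begin{defn}[The submodules $V(\eta)$]\label{defn:V}
Let $\int b_-<\eta<\int b_+$. Choose smooth data as follows:
\begin{enumerate}
\item a function $b$ with $b_-\le b\le b_+$ and $\int b=\eta$, and a number $d\in[-\varepsilon,\varepsilon]$;
\item a function $y$ which equals $y_0$ for $\tau\le0$, is non-increasing for $\tau\ge0$, and equals $d$ for large $\tau$;
\item a non-decreasing function $\kappa$ which equals $0$ for $\tau\le0$ and $1$ for large $\tau$.
\end{enumerate}
We require $|y'|\le\delta$ and $\kappa'\le\delta$ on $[0,\infty)$. Let $L^\eta$ be the trace of
\[
j_\tau=\vartheta_{y(\tau)-\kappa(\tau)d}\circ i_{\kappa(\tau)},\qquad\text{for which}\qquad k=y'+\kappa'\,(k_{\kappa}-d).
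\]
By Lemma \ref{lem:legendrian} we can fix $\delta>0$ so that every $L^\eta$ is embedded and has $\sup o_{L^\eta}\le3\varepsilon$. Since $\int|y'|\le4\varepsilon$, we get
\[
\ell(L^\eta)\le(1+4\varepsilon)\textstyle\int(b_+-b_-)+14\varepsilon<T .
\]
So $L^\eta$ is standard.

For large $\tau$, Lemma \ref{lem:legendrian}(2) shows that generators project to $K_\eta$. Hence for $\eta\notin\Spec(\varphi)$ the generators form a compact set, and we put
\[
V(\eta)=\pi\big(HF(L^\eta)\big)\subset H_*(\Sigma).
\]
The choices form a convex set. By (F2), $V(\eta)$ does not depend on them, and $V$ is locally constant off $\Spec(\varphi)$.
\end{defn}

\begin{lem}\label{lem:ends}
Let $\eta\notin\Spec(\varphi)$. If $\eta<\|h\|_-$, then $V(\eta)=H_*(\Sigma)$. If $\eta>\|h\|_+$, then $V(\eta)=0$.
\end{lem}

\begin{proof}
Choose $b<\min h_t$ in the first case and $b>\max h_t$ in the second. On $i_t^{-1}(Y_1)$ the function $k_t$ is then uniformly positive, respectively uniformly negative. Choose $d\neq0$ of the same sign, so small that $k_t-d$ has this sign there too. Let $\kappa$ leave $0$ only after $y$ has become constant, with $\kappa'>0$ wherever $0<\kappa<1$.

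There are no generators with $\kappa=1$. Call a generator \emph{lower} if $\kappa=0$ and \emph{upper} if $0<\kappa<1$. The upper generators form a compact set, and their actions $e^\tau\kappa'(k_\kappa-d)$ have the sign of $d$. Translating $\kappa$ to the right multiplies these actions by an arbitrarily large factor. It does not affect the lower generators.

In the first case, choose $y$ with $y+y'>0$ on $[0,\infty)$. Then $\Sigma_0$ is the set of lower generators, and we may assume that all upper generators have larger action. By Lemma \ref{lem:pi}, $\pi$ is onto.

In the second case, we may assume that some $a$ lies above all upper actions and below all lower ones. Then $\pi$ factors through $HF^{(a,\infty)}(L^\eta)$. By Theorem \ref{thm:compact}(2), strips between lower generators stay in the region where $\kappa=0$. So this space equals $HF(L')$, where $L'$ is the trace of $\Delta_{y(\tau)}$. Deform $y$ linearly to the constant $-\varepsilon$. The traces remain admissible, and they have no generators for large $\tau$ because $d<0$. The last one has no generators at all. Hence $HF(L')=0$ by (F2).
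\end{proof}

We call $K_\eta$ \emph{clean} if it is a submanifold whose tangent vectors are exactly the $v$ with $d(\theta^\alpha_{-\eta}\varphi_1)v=v$ and $d\rho_1(v)=0$.

\begin{lem}\label{lem:jump}
Let $\eta_0\in\Spec(\varphi)\cap W(\varphi)$, and let $w\in H^*(\Sigma)$ vanish near $K_{\eta_0}$. For all $\eta_-<\eta_0<\eta_+$ outside $\Spec(\varphi)$ and sufficiently close to $\eta_0$,
\[
w\frown V(\eta_-)\subset V(\eta_+)\subset V(\eta_-).
\]
If $K_{\eta_0}$ is clean, then also $\dim V(\eta_-)-\dim V(\eta_+)\le\dim H_*(K_{\eta_0})$.
\end{lem}

\begin{proof}
\textbf{Step 1: a two-parameter family.}
Fix a smooth family $L^\eta$ as in Definition \ref{defn:V}, cylindrical with $g=0$ above a common level $c$. Choose a smooth $f$ with $f=0$ on $(0,1]$, $f''>0$ on $(1,2)$, and $f'=1$ on $[2,\infty)$. Define $f^*$ on $[0,1]$ by $f^*(f'(x))=xf'(x)-f(x)$. It is continuous and strictly increasing, and $s\le f^*(s)\le2$.

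For large $M$, let $\Phi_\sigma$ be the Hamiltonian flow of $Mf(r^\alpha_1/M)$ on $P$, that is,
\[
\Phi_\sigma(z_1,z_2)=\big(\theta^\alpha_{\sigma f'(r_1^\alpha/M)}(z_1),\,z_2\big).
\]
Put $L^{\eta,\sigma}=\Phi_\sigma(L^\eta)$ for $0\le\sigma\le\sigma_0$. On $\R\times Y_0$ we have $C_1^{-1}e^\tau\le r_1^\alpha\le C_1e^\tau$ for some $C_1$. So for large $M$ nothing changes below level $c+1$. Above level $c$ the new primitive is
\[
g=\sigma Mf^*\big(f'(r_1^\alpha/M)\big).
\]
It is at most $2\sigma M$, and it vanishes where $e^\tau\le M/C_1$. Hence $\ell$ grows by at most $8C_1\sigma$. So all $L^{\eta,\sigma}$ are standard for some $\sigma_0>0$ independent of $M$.

Shrink $\sigma_0$ so that $\Phi_\sigma^{-1}(L_0)\subset\R\times Y_1$ and $\eta_0+\sigma_0<\int b_+$. By Lemma \ref{lem:legendrian}(2), a generator of $L^{\eta,\sigma}$ above level $c$ projects to a point of $K_{\eta'}$, where $\eta'=\eta-\sigma f'(r_1^\alpha/M)$.

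\textbf{Step 2: $V$ as an action filtration.}
Fix $\bar\eta\in(\eta_0,\eta_0+\sigma_0)\setminus\Spec(\varphi)$ and put $L=L^{\bar\eta,\sigma_0}$. The generators of $L^{\bar\eta,\sigma}$ above level $c$ with time-shift $\eta$ have action
\[
a(\eta,\sigma)=\sigma Mf^*\big((\bar\eta-\eta)/\sigma\big)\ge M(\bar\eta-\eta).
\]
This is strictly decreasing in $\eta$. Take $M$ so large that, for $\eta$ near $\eta_0$, it exceeds the actions of all generators below level $c$. For such $\eta\notin\Spec(\varphi)$,
\[
HF(L^\eta)\cong HF(L^{\bar\eta,\bar\eta-\eta})=HF^{a(\eta,\bar\eta-\eta)}(L^{\bar\eta,\bar\eta-\eta})\cong HF^{a(\eta,\sigma_0)}(L).
\]
The first isomorphism is (F2) for $L^{\eta+\sigma,\sigma}$, $0\le\sigma\le\bar\eta-\eta$. The second is (F2) for $(L^{\bar\eta,\sigma},-\infty,a(\eta,\sigma))$, $\bar\eta-\eta\le\sigma\le\sigma_0$. Since $\eta\notin\Spec(\varphi)$, all these triples are regular and their generators satisfy $r_1^\alpha\le2M$. So Theorem \ref{thm:compact} supplies a common compact set. We conclude that
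\[
V(\eta)=\pi\big(HF^{a(\eta,\sigma_0)}(L)\big).
\]

\textbf{Step 3: crossing $\eta_0$.}
The generators of $L$ of action $a(\eta_0,\sigma_0)$ project bijectively onto an open and closed subset of $K_{\eta_0}$. The inclusions now follow from (F1), (F3) and Lemma \ref{lem:pi}. So does the dimension bound, once we know that the intersection is clean.

Put $\psi=\theta^\alpha_{-\eta_0}\varphi_1$. At one of these generators, a vector $(v,v)\in TL_0$ is tangent to $L$ exactly when
\[
v=d\psi(v)+\sigma_0M^{-1}f''\cdot dr^\alpha(d\psi(v))\,R_\alpha ,
\]
where $f''>0$. Since $\psi$ preserves $\lambda$, applying $\lambda$ shows that the last term vanishes. So the condition is $d\psi(v)=v$ and $dr^\alpha(v)=0$ on $S\Sigma$. This is the condition in the definition of a clean $K_{\eta_0}$.
\end{proof}

\begin{thm}\label{thm:paths}
Let $\varphi$ be a path with $\|h\|_\osc<\wp^*(\alpha)$. Then $\Spec(\varphi)\cap W(\varphi)\ne\emptyset$. Suppose that this set is finite, with elements $\eta_1<\dots<\eta_m$.
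\begin{enumerate}
\item If $w_i\in H^*(\Sigma)$ vanishes near $K_{\eta_i}$ for each $i$, then $w_1\cdots w_m=0$.
\item If all $K_{\eta_i}$ are clean, then $\sum_i\dim H_*(K_{\eta_i})\ge\dim H_*(\Sigma)$.
\item If $m=1$, then $K_{\eta_1}=\Sigma$. If moreover $\|h\|_\osc>0$, then $\|h\|_-<\eta_1<\|h\|_+$.
\end{enumerate}
\end{thm}

\begin{proof}
By Lemma \ref{lem:ends}, $V$ equals $H_*(\Sigma)$ to the left of $W(\varphi)$ and $0$ to the right. Since $V$ is locally constant off the spectrum, $W(\varphi)$ meets the spectrum. Applying Lemma \ref{lem:jump} at each $\eta_i$ gives (2), and also $(w_1\cdots w_m)\frown[\Sigma]=0$, which is (1). The top cohomology class vanishes near every proper compact subset of $\Sigma$, so (1) gives the first claim of (3).

Now let $m=1$ and $\|h\|_\osc>0$, and suppose that $\eta_1=\|h\|_-$. The case $\eta_1=\|h\|_+$ is symmetric. Choose a non-zero smooth function $q\ge0$ supported in $\{(x,t)\mid h_t(x)>\min h_t\}$, and let $\varphi^\sigma$ be generated by $h-\sigma q$. For small $\sigma\ge0$, the window $W(\varphi^\sigma)$ lies in $W(\varphi)$ and has left endpoint $\eta_1$.

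The path $\sigma\mapsto\phi_\sigma=\theta^\alpha_{-\eta_1}\varphi_1^\sigma$ starts at the identity. Its Hamiltonian on $S\Sigma$ is
\begin{equation}\label{eq:variation}
-\int_0^1(r^\alpha q_t)\circ\varphi_t^\sigma\circ\phi_\sigma^{-1}\,dt,
\end{equation}
which is non-positive and not identically zero. For the contact form $\lambda_P/r_1^\alpha$ on $Y$, a neighbourhood of $\Delta$ is strictly contactomorphic to a neighbourhood of the zero section in $J^1\Sigma$. There $\gr_{\phi_\sigma}(\Sigma)$ is the $1$-jet of a function $S_\sigma$, and $S_\sigma\le0$ by \eqref{eq:variation}.

By compactness, the elements of $\Spec(\varphi^\sigma)\cap W(\varphi)$ tend to $\eta_1$ as $\sigma\to0$. Hence they are of the form $\eta_1$ plus a critical value of $S_\sigma$, and so they equal $\eta_1$. The first claim of (3), applied to $\varphi^\sigma$, now gives $\phi_\sigma=\id$ for all small $\sigma$. This contradicts \eqref{eq:variation}.
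\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\varphi_1=\id$ and $\nu_\varphi$ is central, $K_\eta$ is the union of the closed Reeb orbits of period $\eta$ in $\nu_\varphi$. So (1) follows from the existence statement and part (3) of Theorem \ref{thm:paths}.

If $\mathcal O$ is finite, each $K_{\eta_i}$ is a finite union of embedded circles. Every class of degree at least two vanishes near such a set. The set is clean if the orbits are non-degenerate. So (2) follows from parts (1) and (2) of Theorem \ref{thm:paths}.

Finally, let $\|h\|_\osc=\wp^*(\alpha)$, and let $t_0$ be the first time at which $\varphi|_{[0,t_0]}$ has this oscillation. For $t<t_0$, the spectrum of $\varphi|_{[0,t]}$ meets its window. By compactness the same is true for $t=t_0$. After time $t_0$ the path follows the Reeb flow, which translates the spectrum and the window by the same amount.
\end{proof}

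\section{Compactness}\label{sec:compact}

In this section we prove Theorem \ref{thm:compact}. Let $L$ be admissible and let $u=(\tau,v)$ be a strip. Let $\Pi:TY\to\ker\alpha_Y$ be the projection along the Reeb field. The Cauchy--Riemann equation gives
\begin{equation}\label{eq:CR}
v^*\alpha_Y=*d\tau,\qquad v^*d\alpha_Y=|\Pi\,dv(X)|^2\,ds\wedge dt,\qquad u^*d\lambda_P\ge e^\tau|\nabla\tau|^2\,ds\wedge dt,
\end{equation}
where $X$ is any unit vector in the domain.

Consider a rectangle $\Omega=[-S,S]\times[0,1]$ and a point $p_0\in\Omega$. The bottom side maps to $L_0$ and the top side to $L$. Let $p_\pm=(\pm S,1)$ be the top corners. Let $\varsigma$ be the integral of $|u^*\lambda_P|$ over the two vertical sides, so that $\varsigma\to0$ as $S\to\infty$.

Call $c$ \emph{regular} if it is a regular value of $\tau$ on $\Omega$ and on each side, and is not attained at a corner. Such values form an open set of full measure. For $c>\tau(p_0)$, let $Z_c$ be the component of $\{\tau\le c\}\subset\Omega$ containing $p_0$. For regular $c$, let $\Gamma_c=Z_c\cap\{\tau=c\}$, oriented as part of $\partial Z_c$. It is a finite union of disjoint arcs and circles, on which $v^*\alpha_Y$ is positive. Put
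\[
A(c)=\int_{Z_c}u^*d\lambda_P,\qquad F(c)=\int_{\Gamma_c}v^*\alpha_Y=\int_{\Gamma_c}|\nabla\tau|,\qquad B(c)=\int_{Z_c\cap\partial\Omega}u^*\lambda_P .
\]
By Stokes' theorem,
\begin{equation}\label{eq:stokes}
A=e^cF+B .
\end{equation}
The following estimate concerns a single component of the sublevel set. This is why it does not involve a conformal factor.

\begin{lem}\label{lem:area}
For regular $c>\tau(p_0)$ we have $A(c)\le e^c\big(\int_\R o_L+2\sup o_L\big)+\varsigma$.
\end{lem}

\begin{proof}
We first show that
\begin{equation}\label{eq:B}
B(c)\le e^co_L(c)+\sup o_L\cdot\sum_{p_\pm\in Z_c}e^{\tau(p_\pm)}+\varsigma .
\end{equation}
This is clear if $Z_c$ misses $\partial\Omega$. Otherwise, call the components of $\partial\Omega\setminus Z_c$ \emph{gaps}. Since $Z_c$ is connected and $\Omega$ is a disc, each gap $I$ bounds a disc $D$ outside $Z_c$ together with a single arc $\gamma$ of $\Gamma_c$. Therefore
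\[
\int_Iu^*\lambda_P=\int_Du^*d\lambda_P+e^c\int_\gamma v^*\alpha_Y\ge0 .
\]
So $B(c)$ is at most the integral of $u^*\lambda_P$ over the complement in $\partial\Omega$ of the gaps containing $p_+$ or $p_-$.

In this complement, the bottom side contributes $0$ and the vertical sides contribute at most $\varsigma$. What remains of the top side is empty or a single interval. Each endpoint of this interval is a point at level $c$ or a corner $p_\pm\in Z_c$. Its contribution is the difference of the values of $g$ at the endpoints, which proves \eqref{eq:B}.

At regular values, \eqref{eq:CR} and the coarea formula give $A'\ge e^cF=A-B$, that is, $(e^{-c}A)'\ge-e^{-c}B$. The function $A$ is bounded and non-decreasing, so we may integrate this inequality from $c$ to $\infty$. The corner $p_\pm$ appears in \eqref{eq:B} only at levels above $\tau(p_\pm)$, so it contributes at most $\sup o_L$. Hence $e^{-c}A(c)\le\int o_L+2\sup o_L+e^{-c}\varsigma$.
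\end{proof}

For a smooth curve $\gamma$ in $Y_0$, put $F(\gamma)=\int_\gamma\alpha_Y$ and $l(\gamma)=\int|\Pi\dot\gamma|$.

\begin{lem}\label{lem:iso}
There is $C>0$ such that the following holds for all curves $\gamma$ in $Y_0$ with $\alpha_Y(\dot\gamma)\ge0$ and $F(\gamma)\le T$.
\begin{enumerate}
\item If $\gamma$ is a contractible loop, or a trivial path with both ends on $\Delta$ or both ends on $\Delta_{-\varepsilon}$, then $F(\gamma)\le C\,l(\gamma)^2$.
\item If $\gamma$ is a trivial path from $\Delta$ to $\Delta_{-\varepsilon}$, or from $\Delta_\varepsilon$ to $\Delta$, then $T\le C\,l(\gamma)^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $\gamma_j$ violates the claim for $C=j$. Then $l(\gamma_j)\to0$ and the lengths are bounded. After reparametrisation, a subsequence converges uniformly to a Reeb trajectory of duration $F=\lim F(\gamma_j)\in[0,T]$. It satisfies the same boundary and homotopy conditions.

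In case (2) this gives a contractible orbit of $\beta$ of period $F+\varepsilon$. By \eqref{eq:constants} this period lies in $(0,\wp)$, which is impossible.

In case (1) we claim that $F=0$. For a path this follows from $T<\wp$. For a loop, the two projections to $\Sigma$ are contractible orbits of $\beta$. By \eqref{eq:reeb} their periods have absolute value at most $(1+2\varepsilon)T<\wp$, so both are constant.

Hence the lengths of the $\gamma_j$ tend to zero. Close each path by a short arc in its Legendrian and fill the resulting loop by a cone. Stokes' theorem gives $F(\gamma_j)\le C'\big(F(\gamma_j)+l(\gamma_j)\big)^2$ with $C'$ independent of $j$. Since $F(\gamma_j)\to0$, we get $F(\gamma_j)\le4C'l(\gamma_j)^2$ for large $j$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
The boundary and the ends of a strip lie in $\R\times\operatorname{int}Y_0$. By Definition \ref{defn:J} and the maximum principle, the strip lies in $\R\times Y_0$.

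For (2), take a regular level $c'\in(c,c+1)$ and apply Stokes' theorem to the compact surface $\{\tau\ge c'\}$. The boundary arcs on $L_0$ and $L$ contribute zero, and the level set contributes a negative amount. So the surface is empty.

Put $N=CT+1$, with $C$ from Lemma \ref{lem:iso}. Let $l(c)$ be the sum of the $l(v|_\gamma)$ over the components $\gamma$ of $\Gamma_c$. We claim that if (1) or (3) fails, then there is an interval of length $N$ over which $L$ is cylindrical and on which
\begin{equation}\label{eq:neck}
0<F(c)\le T,\qquad F(c)\le C\,l(c)^2
\end{equation}
at all regular values.

The components of $\Gamma_c$ will satisfy the homotopy conditions of Lemma \ref{lem:iso}, because $\Omega$ is a disc. Circles are contractible. An arc with both ends on one horizontal side is homotopic to a path in $L_0$ or in $L$, and $L$ retracts to its concave end. An arc joining the two horizontal sides lies in $\mathcal P$, up to orientation.

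Suppose that (1) fails, and choose $p_0$ with $\tau(p_0)<-2N-1$. For large $S$, both vertical sides lie above level $-N-1$. For regular $c\in[-2N-1,-N-1]$ we have $B(c)=0$. So $F(c)\le T$ for large $S$, by \eqref{eq:stokes} and Lemma \ref{lem:area}. If no arc of $\Gamma_c$ joins the two horizontal sides, sum Lemma \ref{lem:iso}(1) over the components. Otherwise there are such arcs in both directions, because $\partial Z_c$ is a cycle which misses the vertical sides. One of them runs from $\Delta$ to $\Delta_{-\varepsilon}$, and Lemma \ref{lem:iso}(2) applies. In both cases we obtain \eqref{eq:neck}.

Suppose that (3) fails. For large $S$, the left side lies above level $0$ and the right side lies below level $-N$. Take $p_0=p_+$ and a regular $c\in[-N,0]$. Since $g=0$ at level $c$, we have $|B(c)|\le e^c\sup o_L+\varsigma$. So for large $S$,
\[
F(c)\le\ell(L)+2e^N\varsigma\le T .
\]
The cycle $\partial Z_c$ runs up the right side and misses the left side. Hence some arc of $\Gamma_c$ runs from the top side to the bottom side, that is, from $\Delta_\varepsilon$ to $\Delta$. Lemma \ref{lem:iso}(2) again gives \eqref{eq:neck}.

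It remains to see that \eqref{eq:neck} is impossible. Over the interval in question, $\alpha_Y$ vanishes on $L_0$ and on $L$. For regular $c'<c$, Stokes' theorem on $Z_c\cap\{\tau\ge c'\}$ gives
\[
F(c)\ge F(c')+\int_{Z_c\cap\{\tau\ge c'\}}v^*d\alpha_Y .
\]
Thus $F$ is non-decreasing. By \eqref{eq:CR}, the coarea formula and the Cauchy--Schwarz inequality, with $\Gamma_c$ parametrised by arc length,
\[
F'(c)\ge\int_{\Gamma_c}\frac{|\Pi\dot v|^2}{|\nabla\tau|}\ge\frac{l(c)^2}{F(c)}\ge\frac1C .
\]
Since $N/C>T$, this contradicts $0<F\le T$.
\end{proof}

\section{Sharpness}

The examples are conjugates of a linear circle action. The conjugating map is built from a map of the plane. Write $B(x)=\{\pi|z|^2\le x\}\subset\C$.

\begin{lem}\label{lem:plane}
For all $\varepsilon,x_0>0$ there is a compactly supported Hamiltonian diffeomorphism $\phi$ of $\C$ such that
\[
\phi(B(x))\subset A_x:=\{1-\varepsilon x\le\pi|z|^2\le1+(1+\varepsilon)x\}\qquad\text{for all }x\ge x_0 .
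\]
\end{lem}

\begin{proof}
The sets $A_x$ increase with $x$. Their interiors are connected and have area greater than $(1+\varepsilon)x$. Put $x_j=(1+\varepsilon)^jx_0$ and fix $m\ge2$ with $\varepsilon x_{m-1}>1$. Choose smooth closed discs $D_j\subset\operatorname{int}A_{x_{j-1}}$ of area $x_j$ for $1\le j<m$, each in the interior of the next. Put $D_m=B(x_m)$. By the choice of $m$, we have $D_{m-1}\subset\operatorname{int}D_m$ and $D_m\subset A_{x_{m-1}}$.

Moser's argument gives a symplectomorphism $\phi$ supported in $D_m$ with $\phi(B(x_j))=D_j$. It is Hamiltonian, as is every compactly supported symplectomorphism of the plane. For $x_{j-1}\le x\le x_j$ we have $\phi(B(x))\subset D_j\subset A_x$. For $x\ge x_m$ we have $\phi(B(x))=B(x)\subset A_x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
We may assume $\varepsilon\le1/4$, and it suffices to prove the bounds with $7\varepsilon$ in place of $\varepsilon$. Give $T^*S^1\times\C^{n-1}$ its standard Liouville form and coordinates $(q,p,z_1,\dots,z_{n-1})$, with $q\in\R/\Z$. Put $Q_j=\pi|z_j|^2$ and $Q=\sum_jQ_j$. Let $\alpha$ be the induced form on
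\[
\Sigma=\{(p/D)^2+Q^2=1\}\cong S^1\times S^{2n-2}.
\]
Its symplectisation is the complement of $\{p=Q=0\}$. The Reeb flow has $\dot q=p/D^2$ and rotates each $z_j$ with frequency $Q$. Contractible orbits of positive period have $p=0$, so $\wp(\alpha,\nu_0)=1$. Since $|\dot q|\le1/D$, we have $\wp(\alpha,\nu)\ge D$ for $\nu\ne\nu_0$.

Fix an index $j$. Let $c$ be a function of $p$ and the $Q_i$, $i\ne j$, which is homogeneous of degree one, and is smooth and positive where these variables do not all vanish. Let $E_t$ be a compactly supported Hamiltonian generating the map $\phi$ of Lemma \ref{lem:plane}.

The function $c\,E_t(z_j/\sqrt c)$ vanishes near $\{c=0\}\subset S\Sigma$, so it is a smooth homogeneous Hamiltonian on $S\Sigma$. Its time-one map $G_j$ preserves $p$ and the $Q_i$, $i\ne j$, and sends $z_j$ to $\sqrt c\,\phi(z_j/\sqrt c)$. Lemma \ref{lem:plane} with $x=1/c$ gives
\begin{equation}\label{eq:belt}
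c-\varepsilon\le Q_j\circ G_j\le c+1+\varepsilon
\end{equation}
on any given compact subset of $\{Q_j\le1\}$, provided $x_0$ is small enough.

First take $j=2$ and $c=(p^2+(Q-Q_2)^2)^{1/2}\ge p$, with \eqref{eq:belt} valid on $\Sigma$. On the compact set $\Sigma'=G_2(\Sigma)$ we then have
\[
Q_2-p\ge-\varepsilon,\qquad Q_1\le1,\qquad |p|\le D .
\]
Next take $j=1$, and choose $c$ within $\varepsilon$ of $\max(Q_2-p,0)+4\varepsilon|p|/D$ on $\Sigma'$, with \eqref{eq:belt} valid on $\Sigma'$. Let
\[
h=(Q_1-Q_2+p)\circ G_1\circ G_2\big|_\Sigma .
\]
Since $G_1$ preserves $Q_2-p$, and both maps preserve $p$, inequality \eqref{eq:belt} gives
\[
-2\varepsilon+4\varepsilon|p|/D\le h\le1+7\varepsilon .
\]
The contact flow $\varphi$ of $h$ is conjugate to the circle action generated by $Q_1-Q_2+p$, whose orbits wind once around $S^1$. This proves (1).

The circle action $\chi_t$ generated by $Q$ has contractible orbits and preserves $\alpha$ and $p$. The loop $\chi_t\varphi_t$ has Hamiltonian $Q+h\circ\chi_{-t}\le2+7\varepsilon$. Since $Q+|p|/D\ge1$ on $\Sigma$, this Hamiltonian is at least $4\varepsilon(Q+|p|/D)-2\varepsilon\ge2\varepsilon$. This proves (2).
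\end{proof}

\end{document}
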